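\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\Hilb{\operatorname{Hilb}}
\def\Pic{\operatorname{Pic}}
\def\codim{\operatorname{codim}}
\def\mult{\operatorname{mult}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\wt{\widetilde}

\begin{document}

\title[Severi varieties in nonprimitive classes]{On the irreducibility of Severi varieties in nonprimitive classes on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any complex $K3$ surface whose Picard group is generated by a polarization $H$ of genus $p$. We prove that the curves of geometric genus $g$ in $|nH|$ form an irreducible family, with nodal general member, as soon as $g\ge np+Kn^2\sqrt p$, where $K$ is an absolute constant. The proof uses the gonality of normalizations to control Severi varieties near nonreduced curves.
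\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a complex $K3$ surface with $\Pic(S)=\ZZ[H]$, where $H$ is ample and $H^2=2p-2$. The curves in $|nH|$ have arithmetic genus $p_n=n^2(p-1)+1$. The \emph{Severi variety} $V_{|nH|,\delta}(S)$ of integral curves with $\delta$ nodes is smooth of dimension $g=p_n-\delta$. The \emph{Severi problem}, solved for the plane by Harris \cite{Ha}, asks whether it is irreducible. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $(S,H)$ be as above and let
\[
np+Kn^2\sqrt p\ \le\ g\ \le\ p_n,\qquad \delta=p_n-g.
\]
Then:
\begin{itemize}
\item[(i)] the locus of integral curves of geometric genus $g$ in $|nH|$ is nonempty and irreducible, and $V_{|nH|,\delta}(S)$ is dense in it;
\item[(ii)] its closure contains the unions of $n$ general curves of $|H|$.
\end{itemize}
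\end{thm}

Thus irreducibility holds for $\delta\le\bigl(1-\frac1n-O(p^{-1/2})\bigr)p_n$, uniformly in $n$ and with no generality assumption on $S$ besides its Picard number. The term $np$ is necessary for (ii). The theorem does not settle the Severi problem completely: it says nothing for small $g$ or small $p$, and we do not compute $K$.

For $n=1$, irreducibility was proved by Ciliberto and Dedieu \cite{CD} when $p\ge11$ and $4\delta-3\le p$, and by Bruno and Lelli-Chiesa \cite{BL} when $S$ is general and $g\ge4$. For $n>1$, Keilen \cite{Ke} proved it up to a bound on $\delta$ asymptotic to $\frac{12}{121}p_n$; see also \cite{Km,Ba}. Dedieu \cite{De} related the nonprimitive case to rational self-maps of $S$.

The difficulty for $n>1$ is that Severi varieties may contain nonreduced curves in codimension one, and their local structure there is unknown. We get around this by means of gonality. Ciliberto and Knutsen \cite{CK} bounded the gonality of normalizations of curves in $|H|$ and related their bound to the Mori cone of $\Hilb^k(S)$. In \S\ref{S:prel} we use this relation to bound the gonality in all classes. In \S\ref{S:tang} we deduce the key fact: when a curve breaks, the other components impose on a component of high gonality only a few conditions, supported at the points of attachment. This allows an induction on the degree among families of curves subject to such conditions.

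In \S\ref{S:nodes} we show that these families acquire new nodes. If they do not break in small codimension, new nodes can be exchanged with old ones (\S\ref{S:mon}). In \S\ref{S:split} we use this to gather almost all nodes into one multiple point, and then to split off a hyperplane section. The theorem follows in \S\ref{S:end} by induction on $n$.

Splitting off a hyperplane section and exchanging nodes goes back to Severi and Harris \cite{Ha}; see also \cite{CH}. Raising a multiplicity one step at a time is in the spirit of the Horace method \cite{Hi}. The use of jets in Lemma \ref{lem:force} is modelled on \cite{Lo}. For $n=1$ and general $S$, nodal degenerations were obtained by Chen \cite{Ch}.

\section{Severi varieties, gonality and limit curves}\label{S:prel}

\subsection{Gonality}
We fix $n$ and set
\[
h=2p-2,\qquad \beta=n\sqrt h,\qquad \lambda=p+K\beta .
\]
It suffices to prove the theorem for $g\ge n\lambda$, and we may assume $\sqrt h\ge K$, since otherwise this range is empty. The constants implied by $O(\cdot)$ are absolute, and $K$ is taken large with respect to them.

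A curve in $|mH|$ has \emph{order} $m$. If $M$ is integral, $\wt M$ is its normalization, and the genus $g(M)$ and the gonality of $M$ are those of $\wt M$. Its \emph{ratio} is $g(M)/m$.

\begin{lemma}\label{lem:gon}
An integral curve of order $m$, genus $g$ and gonality $k\ge2$ satisfies $(g+k-1)^2\le m^2(k-1)(2h+k+3)$.
\end{lemma}

\begin{proof}
The pencil gives a rational curve in $\Hilb^k(S)$ of class $mH-y\mathfrak r_k$, in the notation of \cite[\S2]{CK}. Here $y-k+1$ is the arithmetic genus of the image of the normalization in $S\times\PP^1$, so $y\ge g+k-1$. The square of $aH-b\mathfrak r_k$ is $a^2h-b^2/(2k-2)$. By \cite[Thm.~12.2, Prop.~12.6]{BM}, the Mori cone is generated by classes of nonnegative square and by integral classes of square at least $-(k+3)/2$. All these satisfy $b\le a\sqrt{(k-1)(2h+k+3)}$.
\end{proof}

We call an integral curve \emph{large} if its ratio is at least $\lambda/16$, and \emph{stiff} if its gonality is at least $K\beta/1000$. Since $\lambda^2\ge2K\beta h$, large curves are stiff. By semicontinuity of gonality, an integral curve specializing to a curve with a stiff component is stiff. On a stiff curve, a function of degree $O(\beta)$ is constant. Equivalently, a divisor of degree $O(\beta)$ imposes independent conditions on holomorphic forms.

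\subsection{Families}
A \emph{family} of order $m\le n$ and genus $g$ is an irreducible closed subvariety of $|mH|$ whose general member $M$ is integral of genus $g$. We allow finitely many \emph{marked points} on $\wt M$, depending algebraically on $M$. We denote by $Z$ the normalization of the subvariety in the field of definition of the marked points, and pass to finite covers when further points have to be labelled.

By means of the symplectic form, the tangent space $T_Z$ at a general point is a subspace of $H^0(\omega_{\wt M})\subseteq H^0(\omega_M)=T_M|mH|$. The \emph{defect} of $Z$ is $s=g-\dim Z\ge0$. Every component of the locus of all integral curves of genus $g$ has defect $0$ \cite[Prop.~4.5]{DS}.

If a cluster of infinitely near points, at which $M$ has multiplicities $m_i$, is fixed along a family, then the tangent forms vanish on a divisor of degree $\sum m_i$. Accordingly, the \emph{number of conditions} $\tau$ of a singularity is the maximum, over its clusters, of $\sum m_i$ minus the number of parameters of the cluster. We will use the following values.
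\begin{itemize}
\item $\tau=0$ only for nodes, and $\tau=1$ only for ordinary cusps, tacnodes and triple points.
\item $b$ branches of total multiplicity $\nu$ give $\tau\ge2\nu-b-2$. Indeed, once the point is fixed, the forms vanish to order $2\nu_i-1$ on a branch of multiplicity $\nu_i$.
\item A point of multiplicity at least $\nu\ge 2$ with $\tau\le\nu-2$ is an ordinary $\nu$-fold point.
\end{itemize}

\begin{lemma}\label{lem:cluster}
Let $Z$ have stiff general member $M$ and defect $s=O(\beta)$, and let $R$ be a fixed reduced curve. Then $\sum m_i\le2s$ for each of the following clusters:
\begin{itemize}
\item[(i)] the infinitely near singular points of $M$ lying over $R$;
\item[(ii)] the infinitely near points common to $M$ and $R$, except the points where both are smooth and transversal.
\end{itemize}
\end{lemma}

\begin{proof}
Such a cluster depends on $f\le\frac12\sum m_i$ parameters. Truncating it, we may assume $f\le s+1$. Fixing it, we get $\sum m_i\le s+f$ by stiffness. Hence $f\le s$, so no truncation was needed, and $\sum m_i\le2s$.
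\end{proof}

\begin{definition}
Let $\Theta\subset S$ be a fixed curve, possibly empty. A family $Z$ has \emph{type $c$} (with respect to $\Theta$) if its marked points lie over $\Theta$ and
\[
T_Z\supseteq H^0(\omega_{\wt M}(-A))
\]
for some effective divisor $A$ of degree at most $c$ lying over $\Theta$. In particular $s\le c$.
\end{definition}

\subsection{Limit curves}
Let $z\in Z$, with curve $C$, and take an arc $\Delta\to Z$ through $z$ with general image. After a base change, the normalization $X\to\Delta$ of the family of curves has reduced central fibre $X_0$ (cf.\ \cite{AK}). This \emph{limit curve} is connected of arithmetic genus $g$ and is finite over $C$. It depends on the arc, but the following holds.

\begin{lemma}\label{lem:unif}
Let $\Omega\subset X_0$ be a compact subset, bounded by circles over the smooth locus of $C$, and lying over components of $C$ of multiplicity one. The points at which $\Omega$ is singular, their $\delta$-invariants, and the marked points on $\Omega$ do not depend on the arc. If $\Omega$ is a small neighbourhood of a point, the image of its deformation is defined by an analytic factor of the equation of the family near $z$. If moreover $\Omega$ is smooth, it deforms near $z$ as a family of discs.
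\end{lemma}

\begin{proof}
The circles deform to all nearby curves. Since $Z$ is normal, its general points near $z$ form a connected set. So the topological type and the homology class of the surface bounded by the circles in the normalization, and the marked points on it, are constant. Apply this to $\Omega$ and to neighbourhoods of its points. The Weierstrass polynomial of the image is holomorphic and bounded on a dense Zariski open set near $z$, hence extends. So does the parametrization of a disc.
\end{proof}

The same argument shows the following. Suppose that $Z$ contains the curves $M+J$, with $J$ fixed and $M$ in a family $Z'$. Then the limit curves for $Z'$ and for $Z$ agree on such subsets $\Omega$, away from the limits of the points of $\wt M$ at which $X_0$ is singular.

Let $Y\subseteq Z$ be irreducible, with general member $\sum k_iC_i$, and set $e=g-\sum g(C_i)$. Since $\dim Y\le\sum g(C_i)$, we have $e\le s+\codim Y$. By the Hurwitz formula, the components of $X_0$ over a multiple component $C_i$ have total genus at least $2g(C_i)-1$. So, if there are $q$ multiple components,
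\begin{equation}\label{eq:mult}
\sum_{k_i\ge2}g(C_i)\le e+q,\qquad \sum_{k_i=1}g(C_i)\ge g-2e-q .
\end{equation}
A \emph{best component} is a component of multiplicity one with maximal ratio. This ratio is at least $(g-2e-q)/m$. If $M$ has multiplicity one and order $m-a$, then $\delta(X_0)\le e+a$, whence
\begin{equation}\label{eq:att}
\text{$X_0$ is singular at no more than $2(e+a)$ points of $\wt M$.}
\end{equation}

\section{Tangent spaces along reducible curves}\label{S:tang}

\subsection{Limits of spaces of forms}
Let $X\to\Delta$ be as above, let $A$ be a sum of sections, and let $U\subseteq H^0(\omega_{X_0})$ be the limit of $H^0(\omega_{X_t}(-A_t))$. Some of the sections may be declared \emph{generic}. These must meet $X_0$ at general points of components $R$ of multiplicity one, with at most $g(R)$ of them on $R$. What we use is that no sum of $j>0$ of them is linearly equivalent on $\wt R$ to an effective divisor of degree $<j$ plus a divisor, with bounded coefficients, supported at the \emph{special points}. These are the other points of $A_0$ and the points over the singularities of $C$.

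Let $\varphi=O(\beta)$ be the number of the remaining sections. A point of $X_0$ is \emph{good} if it is not in $A_0$ and all components through it are stiff, have multiplicity one and meet no generic section.

\begin{lemma}\label{lem:key}
Let $M$ be a stiff component of multiplicity one meeting no generic section.
\begin{itemize}
\item[(i)] The restriction of $U$ to $\wt M$ contains $H^0(\omega_{\wt M}(-A'))$, for an effective divisor $A'$ of degree at most $\varphi$ containing no good point.
\item[(ii)] Let $\Xi$ be a finite set of good points, lying on $t$ components in all. Let $E$ be an effective divisor of degree $O(\beta)$ on the normalization $\wt X_0$, lying over $\Xi$. Then the map
\[
U\longrightarrow\bigoplus_{\xi\in\Xi}\omega_{X_0,\xi}/\omega_{\wt X_0}(-E)_\xi
\]
has corank at most $t-1$.
\item[(iii)] Suppose that a smooth component $\wt D$ of $X_0$ is disjoint from $A_0$, and meets the rest of $X_0$ only in two or more nodes, all lying on $M$. Then at each of them some form of $U$ has nonzero residue.
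\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be a linear form on $H^0(\omega_{X_0})$ vanishing on $U$. Write $\pi=\sum b_j\operatorname{ev}_{Q_j}$, where the $Q_j$ are general points whose evaluations span the dual space, and extend the $Q_j$ to sections. There are functions $b_j(t)\to b_j$ such that $\sum b_j(t)\operatorname{ev}_{Q_j}$ vanishes on $H^0(\omega_{X_t}(-A_t))$. By duality there is a meromorphic function $u$ on $X$ whose restriction to $X_t$, $t\ne0$, has poles bounded by $A_t+\sum Q_j$ and residue $b_j(t)$ at $Q_j$.

\emph{Claim.} After subtracting a function of $t$, the function $u$ converges on $\wt M$ to a function $u_M$ whose poles off the $Q_j$ have total order at most $\varphi$.

Subtract the value of $u$ on a general section through $M$. If $u$ now vanishes along $M$, we are done. Otherwise multiply it by $t^k$, $k\ge0$, so that its restriction to $\wt M$ is nonconstant. Pass to a regular semistable model. For a component $\Gamma$ of its central fibre, let $v(\Gamma)$ be the order of $u$ along $\Gamma$, and let $u_\Gamma$ be the restriction of $t^{-v(\Gamma)}u$. At a node $\Gamma\cap\Gamma'$ the order of $u_\Gamma$ is at least $v(\Gamma')-v(\Gamma)$. Sum the relations $\deg\operatorname{div}u_\Gamma=0$ over the components with $v(\Gamma)<0$. We get
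\begin{equation}\label{eq:flux}
\sum_{\substack{\text{nodes }\Gamma\cap\Gamma'\\ v(\Gamma)<0\le v(\Gamma')}}\bigl(v(\Gamma')-v(\Gamma)\bigr)\ \le\ \sum_{v(\Gamma)<0}\bigl(P_\Gamma-N_\Gamma\bigr),
\end{equation}
where $P_\Gamma$ and $N_\Gamma$ count the poles and zeros of $u_\Gamma$ off the nodes.

The $Q_j$ do not contribute to the right side, because their residues are bounded. If $u_\Gamma$ has poles at $j$ generic sections, it has at least $j$ zeros at nonspecial points. So the right side is at most the number of nongeneric sections not meeting $\wt M$. The left side bounds the poles of $u|_{\wt M}$ at the nodes. Hence the poles off the $Q_j$ have total order at most $\varphi$. If $k>0$ there are no other poles, against stiffness. So $k=0$ and the claim is proved.

Let $\xi$ be a good point and let $\Omega_t\subset X_t$ be the deformation of a small neighbourhood of it. This is connected and $u$ is holomorphic on it. By the claim, each boundary circle is mapped into a disc of bounded radius. By the open mapping theorem, $u(\Omega_t)$ has bounded diameter. So, up to additive constants, the functions $u_M$ define an element of $\O_{X_0,\xi}$.

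(i) Take for $\pi$ a linear form that factors through restriction to $M$ and kills $U$. We may assume $b_j=0$ for $Q_j\notin M$. By the residue theorem, $\pi$ kills the holomorphic forms vanishing on the other poles of $u_M$. There are finitely many possibilities for this polar divisor, so one of them works for all $\pi$.

(ii) A linear form on the target is $\sum\operatorname{Res}(\eta\,\cdot)$, for germs $\eta$ on $\wt X_0$ with poles bounded by $E$. Suppose that it kills $U$, and call it $\pi$. By duality on $X_0$ there is a rational function $w$, regular off $\Xi$ and the $Q_j$, with residues $-b_j$ and with $w-\eta\in\O_{X_0,\xi}$. On each of the $t$ components, $u_M+w$ has degree $O(\beta)$, hence is constant. So modulo $\O_{X_0}$ the germs $\eta$ are given by one constant for each component. Equal constants give zero.

(iii) Apply \eqref{eq:flux} to each connected component of $\{v<0\}$. It shows that each of them meets $A$. So $u$ converges near $\wt D$, with poles only at the $Q_j$. If $\pi$ is the residue at one of the nodes, then $w$ jumps there and is regular at the other nodes. But $u+w$ is constant on $\wt M$ and on $\wt D$, a contradiction.
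\end{proof}

\subsection{Consequences for families}
From now on $Z$ has type $c=O(\beta)$ and stiff general member. The trace map sends $H^0(\omega_{X_0})$ to $H^0(\omega_C)=T_C|mH|$, compatibly with limits. We use two standard facts about an irreducible $Y\subset Z$, at its general point.

First, by Whitney's condition (a), $T_Y$ is contained in a limit $T_0$ of spaces $T_Z$.

Secondly, suppose that $Z=Z^0\supset\dots\supset Z^N=Y$, where $Z^i$ is a divisor in $Z^{i-1}$ contained in a fibre of a function $\phi_i$ that is nonconstant on $Z^{i-1}$. By induction on $N$, $Y$ is a component of a limit of general fibres of $(\phi_1,\dots,\phi_N)$. By Thom's condition over a curve,
\begin{equation}\label{eq:thom}
T_Y\text{ is a limit of spaces }T_Z\cap\ker d\phi_1\cap\dots\cap\ker d\phi_N .
\end{equation}

Let $y\in\wt M$ be a point staying over $\Theta$ as $M$ varies, and let $f:\wt M\to S$ be the natural map. Let $m(y)$ be the order at $y$ of the equation $\theta$ of a smooth germ containing the locus of $f(y)$, taken general if $f(y)$ is fixed. The forms of $T_Z$ vanish on $\sum(m(y)-1)y$ and on the ramification divisor $\operatorname{Ram}$ of $f$. So both divisors have degree at most $s$. Differentiating $\theta\circ f$, we see that
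\begin{equation}\label{eq:stat}
\text{$y$ and $f(y)$ are stationary along forms vanishing on $m(y)y+\operatorname{Ram}$.}
\end{equation}

\begin{prop}\label{prop:codim}
Let $Y\subseteq Z$ be irreducible, with integral stiff general member $C$. Let $e$ be the $\delta$-invariant of $X_0$ off $\Theta$. Let $\tau$ be the number of conditions given by a cluster of $C$ off $\Theta$, of total multiplicity $O(\beta)$. Then
\[
\codim Y\ge e+\tau .
\]
The inequality is strict if $X_0$ is singular over $\Theta$, or if a singular point off $\Theta$ of the general member of $Z$ tends to $\Theta$.
\end{prop}

\begin{proof}
Let $E$ be the divisor of the cluster. By Lemma \ref{lem:key}(ii), $T_0$ surjects onto a space of dimension $e+\deg E$. This map kills the vectors of $T_Y$ that fix the cluster. The inequality follows. For $Y=Z$ it shows that the singularities off $\Theta$ are nodes. We call them the \emph{free nodes} of $Z$.

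In the two special cases we find a nonconstant function $\phi$ vanishing on $Y$. In the second case, take an equation of $\Theta$ evaluated at the node. In the first case, the deformation of a neighbourhood of the singular point of $X_0$ is not a disc. So it has two distinct branch values for a general projection, and we take their difference. By \eqref{eq:stat}, $d\phi$ kills the forms vanishing on a divisor of degree $O(s+1)$ whose limit lies over $\Theta$. Let $Z^1\supseteq Y$ be a component of $\phi=0$. By \eqref{eq:thom} and Lemma \ref{lem:key}, it has type $O(\beta)$, and its general limit curve is smooth off $\Theta$. Now apply the inequality to $Y\subseteq Z^1$.
\end{proof}

If the cluster is fixed and $\codim Y=e+\deg E$, then $T_Y$ is the whole kernel of the map above. So $Y$ has type $c+\deg E$, by Lemma \ref{lem:key}(i), with respect to any curve containing $\Theta$ and the cluster.

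\begin{prop}\label{prop:freeze}
Let $Y\subset Z$ have codimension $O(\beta)$ and general member $M+J$, where $M$ is stiff of multiplicity one and $J$ has order $a>0$. After enlarging $Y$, without changing the family of the curves $J$, the following holds. For general $J$, the curves $M$ fill up a family $Z'$ such that:
\begin{itemize}
\item[(i)] at a general point of $Z'+J$, the curve $X_0$ is smooth off $\Theta\cup J$;
\item[(ii)] $Z'$ has defect at most $s+\codim Y-e$, and type $c+\codim Y+e+a$ with respect to $\Theta\cup J$, where $e$ is as in \eqref{eq:mult}.
\end{itemize}
\end{prop}

\begin{proof}
We use functions $\phi_i$ giving the position of one point of a general hyperplane section of the curve, chosen among the points that specialize to $J$. Then $d\phi_i$ is the evaluation of forms at that point.

Let $r$ be the dimension of the family of the curves $J$. We first fix the multiple components of $J$ on $Y$. By \eqref{eq:mult} this takes at most $e+a$ functions. We then fix each other component $R$, with at most $g(R)$ general points. These are $r$ functions in all, and they define a chain $Z^0\supset\dots\supset Z^r$ containing a fibre of $Y$. We continue the chain, always through this fibre, until all the points specializing to $J$ are constant. This takes at most $\codim Y$ further steps and ends with a variety $Z'+J$. Replace $Y$ by the union of these varieties.

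Now apply \eqref{eq:thom} and Lemma \ref{lem:key}, declaring generic the points used to fix the components $R$. Their genericity is an open condition, so it holds at a general point of $Z'$. Since $T_{Z'}$ consists of holomorphic forms on $\wt M$, part (ii) of the lemma gives (i). Part (i) gives the type. The bound on the defect follows from $r\le g-e-g(M)$.
\end{proof}

A divisor $Z_1\subset Z$ is \emph{nodal} if its general member is integral and stiff, and $X_0$ has a single singular point, lying over a node off $\Theta$. By Proposition \ref{prop:codim} and the remark after it, $Z_1$ has genus $g-1$, the same type and defect as $Z$, and one more free node. Iterating, we get \emph{nodal subfamilies} $Z_j$ of \emph{depth} $j$.

\begin{cor}\label{cor:nodal}
Suppose that at some point of $Z$ the limit curve is singular over a node of $C$, lying off $\Theta$, with both branches on the same stiff component. Then this point lies on a nodal divisor.
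\end{cor}

\begin{proof}
The node persists along a divisor $Y$, defined by its smoothing parameter. If the general member of $Y$ were not integral, Proposition \ref{prop:freeze}(i) would produce a strictly larger family of nonintegral curves, which is absurd. Now apply Proposition \ref{prop:codim}.
\end{proof}

\section{Existence of nodal degenerations}\label{S:nodes}

\begin{lemma}\label{lem:pure}
Suppose that at $z\in Z$ the limit curve is singular over a point $x\notin\Theta$, and that all components of $C$ through $x$ are stiff of multiplicity one. Then $z$ lies on a nodal divisor, or on a subvariety of codimension at most $t$ whose general member has at least $t\ge2$ components.
\end{lemma}

\begin{proof}
Let $Y\ni z$ be a component of the locus where the deformation of the singular germ stays singular. At a general point of $Y$, let $\xi$ be a singular point of this germ. Let it have $b$ branches of total multiplicity $\nu$, lying on $t$ components, and $\delta$-invariant $e\ge\max\{1,b-1\}$.

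Its smoothing is a $\nu$-sheeted cover of a disc, with $\nu-b+2e\ge\nu$ ramification points. If $\nu$ of them have the same image, the cover cannot be smooth. Hence $\codim Y\le\nu-1$.

On the other hand $\nu=O(\beta)$ by the genus formula. As in Proposition \ref{prop:codim}, Lemma \ref{lem:key}(ii) gives
\[
\codim Y\ge e+(2\nu-b-2)-(t-1)\ge2\nu-t-2 .
\]
Thus $\nu\le t+1$ and $\codim Y\le t$. If $t=1$, then $e=1$ and no further condition is allowed. So the image of $\xi$ is a node of the curve, and Corollary \ref{cor:nodal} applies.
\end{proof}

\begin{lemma}\label{lem:force}
Let $Y\subseteq Z$ be irreducible of dimension at least $3\beta$, and assume that the multiple components of its general member are fixed. Let $x\in S$ be general. Then along a subvariety of $Y$ of codimension at most $3\beta$, either $C$ has a multiple component through $x$, or $X_0$ is singular over $x$.
\end{lemma}

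\begin{proof}
Otherwise a general linear section $T$ of dimension $\lfloor3\beta\rfloor$ misses this closed locus. An integral curve of order at most $m_i$ has multiplicities at most $\nu_i=\lfloor m_i\sqrt h\rfloor+2$. Let the $m_i$ be the orders of the moving components on $T$. Since $\sum(2\nu_i+1)<\dim T$, one of them moves in dimension at least $2\nu_i+1$.

So there is a normal projective variety $T'$ of dimension $2\nu_i$, mapping to $T$, on which this component varies generically finitely and has a marked branch at $x$. By Lemma \ref{lem:unif} the branch is a disc over every point of $T'$. Let $\psi$ be its cotangent line bundle.

On any curve in $T'$, the first derivative of the branch that is not identically zero gives a section of a power of $\psi$. So $\psi$ is nef. Let $(v,w)$ be local coordinates at $x$. Then $v'$ and $(v')^{2k-1}d^kw/dv^k$ are sections of $\psi$ and of $\psi^{2k-1}$, and their ratios determine the component. So $\psi$ is big.

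The $\nu_i$-jet of the branch is a nowhere vanishing section of a vector bundle of rank $2\nu_i$, with top Chern class $(\nu_i!)^2\psi^{2\nu_i}$. This class is nonzero, a contradiction.
\end{proof}

\begin{prop}\label{prop:node}
A family $Z$ of type $O(\beta)$ and ratio at least $\lambda/2$ has a nodal divisor.
\end{prop}

\begin{proof}
We first find a point as in Lemma \ref{lem:pure}, assuming only that the ratio is at least $\lambda/3$. Consider subvarieties $Y\subseteq Z$ on which every component is fixed, except possibly the large ones of multiplicity one. Let $\gamma$ be the sum of the genera of the latter, so that $\dim Y\ge2\dim Y-\gamma$. Start with $Y=Z$, and apply Lemma \ref{lem:force} with $x$ off $\Theta$ and off the fixed components.

If all components through $x$ are now large of multiplicity one, we are done. Otherwise a part of order $a>0$ of the moving curve has become multiple or not large, and we fix it. Let $u$ be the total genus of the multiple components of the limit of the moving curve. The dimension drops by at most $3\beta+u+\lambda a/16$, while $\gamma$ drops by at least $2u-a$. So at every stage
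\[
2\dim Y-\gamma\ \ge\ g-2s-m(6\beta+1+\lambda/8)\ >\ 3\beta .
\]
Hence we can repeat the step, and we find the required point after at most $m$ steps.

Lemma \ref{lem:pure} now gives a nodal divisor, or a subvariety $Y$ with $t\ge2$ components and codimension at most $t$. In the second case, apply Proposition \ref{prop:freeze} to a best component, and start again with $Z'$. Here $\codim Y\le2a$. As defects are nonnegative, the numbers $e$ of the successive steps add up to at most $s+2n$. So the type stays $O(\beta)$, and the ratio drops by $O(\beta)$ in all. The order decreases, so we eventually find a nodal divisor. By Corollary \ref{cor:nodal} it yields one in each of the preceding families.
\end{proof}

\section{Monodromy of the nodes}\label{S:mon}

\subsection{Some technical results}
In this section $Z$ has type $O(n)$, $O(n)$ marked points and ratio at least $\lambda/2$. Mark also the points of $A$. Let $B\ge A$ be a divisor of degree $O(n)$ containing each marked point $y$ at least $m(y)$ times.

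\begin{lemma}\label{lem:flow}
Let $z\in Z$ be a point at which $C$ is integral and $X_0$ is smooth. Every first order deformation of $f:X_0\to S$ that is trivial along $B$ comes from a holomorphic vector field on $Z$ near $z$. Every small deformation of $f$ that is trivial along $B$ lies in $Z$.
\end{lemma}

\begin{proof}
By stiffness $h^1(N_f)=h^1(N_f(-B))=1$, where $N_f$ is the normal sheaf. So the space of pointed maps is smooth near $f$, and the spaces $H^0(N_f(-B))$ form a vector bundle mapping to its tangent bundle. By the definition of type and \eqref{eq:stat}, its sections are tangent to the image of $Z$ at general points. So their flows preserve this image, and lift to its normalization.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $z\in Z$ be a point at which $C$ is integral and stiff. Let $P\neq Q$ be smooth points of $X_0$ over the same point off $\Theta$. Then all free nodes whose branches tend to $P$ and $Q$ are conjugate under monodromy.
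\end{lemma}

\begin{proof}
These nodes form the germ $N\subset Z\times\Delta\times\Delta$ defined by the two equations $f(P')=f(Q')$. It is finite and flat over the normal germ $Z$. So it satisfies $S_2$ and is connected in codimension one. It is therefore enough to show that it is locally irreducible over the general point of a divisor along which the two branches are not transversal. There $X_0$ is smooth, by Proposition \ref{prop:codim}. By Lemma \ref{lem:flow} and stiffness, there are two vector fields on $Z\times\Delta\times\Delta$ on which the two equations have independent derivatives. So this normal germ is isomorphic to $N\times\CC^2$, and $N$ is irreducible.
\end{proof}

\begin{lemma}\label{lem:prim}
Consider any family of order $m$, defect $s$, gonality greater than $s+1$ and dimension greater than $4m(m+s)$, or a finite cover of it. Then the map from its universal curve to $S$ has irreducible general fibre.
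\end{lemma}

\begin{proof}
Otherwise the curves lift to a finite cover of $S$ of degree at least two, which is branched along a curve. Let $S'$ be its minimal resolution and let $C\subset S'$ be a general lifted curve. The family through $\dim-1$ general points is not constant, so $C^2\ge4m(m+s)$.

The pullback of the symplectic form defines an effective divisor $K_{S'}$ with $H\cdot K_{S'}\ge h$. All tangent forms vanish on $K_{S'}|_C$, so $K_{S'}\cdot C\le s$. Now $K_{S'}$ is the sum of a nef class and of effective classes of square $-1$, all of degree divisible by $h$. So one of them, $R$, satisfies $R^2\ge-1$, $H\cdot R\ge h$ and $0\le C\cdot R\le s$. The Cauchy--Schwarz inequality in the negative definite space $C^\perp$ gives
\[
\Bigl(1-\frac{ms}{C^2}\Bigr)^2\le\frac{m^2}{C^2}\Bigl(1+\frac{s^2}{C^2}\Bigr).
\]
The left side is at least $9/16$ and the right side is at most $5/16$.
\end{proof}

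\subsection{Exchanging nodes}
We say that $Z$ \emph{breaks in codimension $k$} if its nonintegral members form a locus of codimension at most $k$.

\begin{prop}\label{prop:mon}
If $Z$ does not break in codimension $4$, then all its free nodes are conjugate.
\end{prop}

\begin{proof}
Label the nodes, and take a general four-dimensional linear section $T$. All its members are integral, and its strata correspond to strata of $Z$ of the same codimension. We use Proposition \ref{prop:codim} to identify their singularities.

\emph{Step 1: the three nodes tending to an ordinary triple point, off $\Theta$, along a divisor are conjugate.} Let $P,Q,R$ be the branches. Let $T_x\subset T$ be a surface on which the node $(P,Q)$ lies at a general point $x$, chosen so as to meet the given divisor. Let $F$ be the fibre over $x$ of the normalized universal curve over $T_x$. It is connected, by Lemma \ref{lem:prim} applied before taking the linear section, and Bertini's theorem. It consists of the sections $P,Q$ and of curves. Each curve parametrizes the third branch $R'$ of a triple point.

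Every point of these curves lies over a stratum of codimension at most $2$. There $X_0$ is smooth over $x$. Otherwise $C$ would have multiplicity at least $3$ and $\delta$-invariant at least $4$ at $x$, with $\tau\le1$. Moreover $P,Q,R'$ never all coincide, since a branch of multiplicity $3$ has $\tau\ge3$.

Follow a chain of curves in $F$ from $R$ up to its first point on $P\cup Q$. By Lemma \ref{lem:conj}, the conjugacy classes of $(R',P)$ and $(R',Q)$ do not change along the way. At the end, say $R'=P\ne Q$. Then $(R,Q)$ is conjugate to $(P,Q)$, by the same lemma. So each of the three nodes is conjugate to another one, and therefore all three are conjugate.

\emph{Step 2.} The positions of two free nodes define a dominant, hence surjective, map $T\to S\times S$. So the two nodes collide at a general point of $S$ in codimension at most $2$. There either $X_0$ is smooth, or $C$ has an ordinary triple point and $X_0$ has a node joining two of the branches. In the latter case both nodes have a branch on the third disc.

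Suppose that the two nodes have a branch on a common disc. Then they collide along a divisor, on which the curve has a tacnode or an ordinary triple point. So they are conjugate, by Lemma \ref{lem:conj} or Step 1. If they have no common disc, then $X_0$ is smooth, and a third node shares a disc with each of them.
\end{proof}

We will use the proposition as follows. Suppose that it applies to all of $Z_1\supset\dots\supset Z_j$. Then for \emph{any} $k\le j$ free nodes of $Z_j$, the family $Z_{j-k}$ has a branch along $Z_j$ that smooths exactly these nodes, and which induces the given marked points.

\section{Multiple points and splitting off a hyperplane section}\label{S:split}

In this section $Z$ has order $m$, type $O(n)$, $O(n)$ marked points and ratio at least $\lambda-O(\beta)\ge p+K\beta/2$. Fix a general point $x$. A \emph{$\mu$-fold locus} is a subvariety $W\subseteq Z$ of codimension $\mu$ whose general member is integral, has smooth limit curve, and has an ordinary $\mu$-fold point at $x$. Then $\mu\le\beta+2$ and $W$ has type $O(\beta)$.

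\subsection{Gathering the nodes}
Set $t=\lceil10\beta\rceil$ and $k_0=(m+1)t$.

\begin{prop}\label{prop:horace}
Assume that no nodal subfamily of $Z$ of depth at most $k_0$ breaks in codimension $4$. Then, for some $\mu$, there is a $\mu$-fold locus in $Z$ whose general member has at most $\beta+2$ further free nodes.
\end{prop}

\begin{proof}
Let $W$ be a $\mu$-fold locus, and assume that $Z$ has at least $\binom{\mu+1}2$ free nodes. It suffices to construct a $(\mu+1)$-fold locus.

Apply Proposition \ref{prop:node} to $W$, $mt$ times. By Corollary \ref{cor:nodal} and Proposition \ref{prop:codim}, we get a $\mu$-fold locus, still called $W$, in a nodal subfamily $Z_j$ with $j=mt$. Multiplicity greater than $\mu$ at $x$ is given by $\mu+1$ linear conditions on $W$. So it holds on a subvariety $Y\subset W$ of codimension at most $\mu+1$. The number $e$ of $Y$ is at most $s+2\mu+1\le3\beta$.

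\emph{Step 1: if the general member $C$ of $Y$ is not integral, there is a similar pair $(W',Y')$ in $Z_{j-t}$ with fewer components, counted with multiplicity.}

Let $M$ be a best component of $C$. It has order $m'$ and ratio at least $\lambda/4$. Let $R$ be another component. When $C-M$ is fixed, $M$ moves in a family of defect at most $3\beta$. Let $m_i$ and $r_i$ be the multiplicities of $M$ and $R$ on the cluster of Lemma \ref{lem:cluster}(ii), so that $\sum m_i\le6\beta$. The genus formula gives
\[
\sum m_i^2\le M^2-g(M),\qquad \sum(r_i-1)^2\le R^2+2 .
\]
Since $g(M)/M^2\ge4/h$, the Cauchy--Schwarz inequality yields
\[
\sum m_i(r_i-1)\le M\cdot R\Bigl(1-\frac{g(M)}{4M^2}\Bigr).
\]
So $M$ and $R$ meet transversally in at least $g(M)/(4m')-6\beta\ge\lambda/16-6\beta$ points.

Choose an arc in $W$ through $C$. By \eqref{eq:att} and Lemma \ref{lem:cluster}(i), we can choose $t$ of these points, different from $x$, such that $X_0$ is smooth on $M$ there and no singular point lying on $\Theta$ tends to them. At each of them, choose a free node of the nearby curves with one branch tending to $M$.

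By Proposition \ref{prop:mon}, $Z_{j-t}$ has a branch smoothing these $t$ nodes. On this branch the $\mu$ discs at $x$ persist. They pass through $x$ along a subvariety $W'\supset W$ of codimension at most $\mu$. By Proposition \ref{prop:codim}, $W'$ is a $\mu$-fold locus. Let $Y'\supseteq Y$ be a component of the locus in $W'$ where the multiplicity exceeds $\mu$.

Suppose that the component specializing to $M$ still has order $m'$ on $Y'$. By Lemma \ref{lem:unif}, the limit curve is then singular on it near each of the $t$ points. This contradicts \eqref{eq:att}, since $e\le3\beta$ on $Y'$ too. So the number of components has decreased.

\emph{Step 2.} After at most $m$ such steps, $C$ is integral. Applying Lemma \ref{lem:pure} at most $3\beta$ times, we place $C$ in a nodal subfamily $Z_j$, $j\le k_0$, for which $X_0$ is smooth over $x$. Consider the effective divisors of degree $\mu+1$ on the discs near $x$. Those contained in $f^{-1}(x)$ are defined by $2(\mu+1)$ equations. This gives a subvariety of $Z_j$ of codimension at most $\mu+1$ with multiplicity at least $\mu+1$ at $x$. By Proposition \ref{prop:codim} it is a $(\mu+1)$-fold locus. It has at least $j$ free nodes off $x$. Smoothing $j$ of them as in Step 1, we get a $(\mu+1)$-fold locus in $Z$.
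\end{proof}

\subsection{Splitting}

\begin{definition}\label{def:split}
The family $Z$ \emph{splits} if at some point of $Z$ the curve has two components $D\in|H|$ and $B$, both of multiplicity one, such that:
\begin{itemize}
\item $g(D)\ge p/3$, $B$ is stiff, and no marked point lies on $\wt D$;
\item $X_0$ is smooth along $\wt D$, except at $\kappa\ge p-g(D)+2$ nodes, which join it to $B$ and lie over nodes of the curve off $\Theta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:end}
If $Z$ has a $\mu$-fold locus, $\mu\ge0$, with $O(\beta)$ further free nodes, then $Z$ splits. If $\mu=0$, then $D$ may be taken general in $|H|$.
\end{lemma}

\begin{proof}
Let $M$ be a general member of the locus. Form a cluster from $x$, from the infinitely near singular points of $M$, and from $O(n)$ further points along the marked branches. The curves of order $m$ going through it, with the multiplicities of $M$, form a linear system $\Lambda$. The strict transform of $M$ is smooth, and the further points fix the jets required in Lemma \ref{lem:flow}. So $\Lambda$ lies in $Z$, with the marked points at base points. By the proof of Lemma \ref{lem:cluster}(i), the part of the cluster over $\Theta$ has total multiplicity $O(n)$, since $\mu$ of the $s+\mu$ available conditions are taken by $x$.

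Since $g\ge m(p+K\beta/2)$, the genus formula gives
\begin{equation}\label{eq:room}
(m-1)\sqrt h\ge Kn,\qquad \mu\le(m-\tfrac12)\sqrt h-\tfrac12Kn+1 .
\end{equation}
Set $\mu'=\max\{0,\mu-\lfloor\frac34\sqrt h\rfloor\}$. Then $(m-1)\sqrt h-\mu'\ge\frac14\sqrt h+\frac13Kn$.

Let $\Lambda'$ be the system of curves of order $m-1$ that have multiplicity $\mu'$ at $x$, are singular at the further free nodes, and have at each base point on $\Theta$ the total multiplicity of the cluster over it. Counting conditions, $\dim\Lambda'\ge(m-1)\lambda/16$.

We claim that $\Lambda'$ has an integral member. Distribute the multiplicities at $x$ and on $\Theta$ among $m-1$ copies of $|H|$, giving each at most $\lfloor\sqrt h\rfloor-2$ in total. This leaves at least $Kn/4$ of the capacity unused. So at least $K\beta/10$ further conditions can be imposed while keeping each system of dimension at least two, which suffices for the nodes. All members of $|H|$ are integral. So the product of these systems has no fixed component and is not composed with a pencil, and the claim follows from Bertini's theorem.

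Let $B\in\Lambda'$ be general. It is integral, and it is large because $g(B)\ge\dim\Lambda'$. Set $\nu=\max\{0,\mu-\mult_xB\}\le\frac34\sqrt h$, and let $D$ be general among the curves of $|H|$ of multiplicity $\nu$ at $x$. Then $g(D)\ge p-\binom{\nu+1}2\ge p/3$, and this family has defect at most $\nu$. By Lemma \ref{lem:gon}, $D$ has gonality greater than $\nu+1$. So the system has no further base point, and $g(D)=p-\binom\nu2$. Hence $D$ avoids the cluster off $x$, and meets $B$ off $x$ transversally, in $\kappa=(m-1)h-\nu(\mu-\nu)$ points not on $\Theta$. By \eqref{eq:room},
\[
\kappa-\binom\nu2\ge\Bigl(\frac m4-\frac{11}{32}\Bigr)h\ge2 .
\]
The pencil spanned by $M$ and $D+B$ gives the required limit curve.
\end{proof}

\begin{prop}\label{prop:split}
Every component $V$ of the locus of integral curves of genus $g\ge n\lambda$ in $|nH|$ splits.
\end{prop}

\begin{proof}
We first show that a family $Z$ as in this section either splits or breaks in codimension $5$.

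By Lemma \ref{lem:end}, we may assume that $Z$ has at least $C_1\beta$ free nodes, for a large absolute constant $C_1$. By Proposition \ref{prop:horace}, we may assume that a nodal subfamily of depth at most $k_0$ breaks in codimension $4$. Take it of minimal depth $l+1$. We may assume $l\ge0$. Then $Z_l$ breaks in codimension $5$, and Proposition \ref{prop:mon} applies to $Z_1,\dots,Z_l$.

Suppose $l>0$. Apply Proposition \ref{prop:freeze} to a best component, obtaining $Z'+J\subset Z_l$, where $Z'$ has order $m'$.

If $Z'$ has a free node, take the branch of $Z_{l-1}$ smoothing it. The locus of reducible curves has codimension at most $6$ there, and Proposition \ref{prop:freeze}(i) enlarges it strictly. So $Z_{l-1}$ breaks in codimension $5$, and we replace $l$ by $l-1$.

If $Z'$ has no free node, mark on it the limits of the marked points and the $O(n)$ points of \eqref{eq:att}. By Lemma \ref{lem:end}, $Z'$ splits with $D$ general. By the remark after Lemma \ref{lem:unif}, so does $Z_l$. Exactly $(m-m')h$ nodes of $Z_l$ have a branch tending to $D$. We claim that there are at least $l$ other free nodes. This is clear if $(m-m')h\le C_1\beta$. Otherwise, note that $Z_l$ has at least $m'(m-m')h-O(n^2)$ free nodes, by the genus formula and Lemma \ref{lem:cluster}(i). Since $(m'-1)h\ge K\beta$ by \eqref{eq:room}, we have
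\[
(m'-1)(m-m')h-O(n^2)\ \ge\ \tfrac12C_1(m-1)\beta-O(n^2)\ \ge\ k_0 ,
\]
and the claim follows. The branch of $Z$ smoothing $l$ such nodes splits.

We now start with $Z=V$, which has type $0$. If $Z$ does not split, apply Proposition \ref{prop:freeze} to a best component along a locus of codimension at most $5$. Mark points on $Z'$ as above, and repeat with $Z'$. The numbers $a$ of the successive steps add up to at most $n$, and the numbers $e$ to at most $5n$. So the type and the number of marked points stay $O(n)$, and by \eqref{eq:mult} the ratio stays at least $\lambda-O(n)$. The order decreases, so we reach a family that splits. By the remark after Lemma \ref{lem:unif}, all the preceding families split as well.
\end{proof}

\section{End of the proof of the main theorem}\label{S:end}

Let $V$ be as in Proposition \ref{prop:split}. Its general member is nodal, by Proposition \ref{prop:codim}.

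We recall a standard fact (see \cite[\S1.2]{CK}). Let $C\in|nH|$ be nodal, and choose $\delta$ nodes at which its partial normalization is connected. These \emph{assigned} nodes impose independent conditions, and the deformations of $C$ preserving them form a smooth germ of dimension $g$. So a curve with assigned nodes is a limit for at most one component $V$.

\begin{lemma}\label{lem:DB}
$V$ contains the nodal curves $D+B$, where $D$ and $B$ are general in components of Severi varieties of $|H|$ and $|(n-1)H|$, and $g(D)\ge p/3$. The unassigned nodes are $\kappa\ge p-g(D)+2$ points of $D\cap B$.
\end{lemma}

\begin{proof}
Start from a point as in Definition \ref{def:split}. No nearby curve smooths exactly one of the $\kappa$ nodes. Indeed, suppose that it has local equation $vw=\varepsilon$ there. The vanishing cycle bounds a piece of the curve which, together with the vanishing disc, represents the class of $D$. The integral of the symplectic form over this class is both zero and a unit times $\varepsilon$.

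We impose the $\kappa$ nodes one at a time. As long as $D$ does not split off, we obtain nodal divisors, by Corollary \ref{cor:nodal}. After at most $\kappa-1$ steps we reach a divisor $Y$, in a nodal subfamily, along which at least two further nodes appear and $D$ splits off. We again call $D$ and $B$ the two components through these nodes.

There is no further component on $Y$. Otherwise we could fix all further components, as in the proof of Proposition \ref{prop:freeze}. By Lemma \ref{lem:key}(iii), the resulting family would smooth these nodes. It would then be strictly larger than the fibre of $Y$, which is impossible because $Y$ is a divisor. Hence
\[
g-\kappa+1\le\dim Y\le g(D)+g(B)\le g-\kappa+1 .
\]
So $D$ and $B$ are independent general members of families of defect $0$, and $X_0$ has no other singularity. By Lemma \ref{lem:gon} and the stiffness of $B$, both have high gonality, so they are nodal and transversal.
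\end{proof}

\begin{lemma}\label{lem:exch}
In Lemma \ref{lem:DB} we may assume that $D$ is smooth, and that either $\kappa=2$ or $B$ is smooth.
\end{lemma}

\begin{proof}
Suppose that $\kappa\ge3$ and that one of the two curves has a node. Move $D$ until the other curve passes through this node, all other singularities remaining nodes. This is possible by the gonality of $D$. By Lemma \ref{lem:prim}, applied twice, the curves $D$ through two general points form an irreducible family. So the monodromy on $D\cap B$ is doubly transitive, and we may assume that the two points of $D\cap B$ tending to the triple point $y$ are unassigned.

Let $C'$ be the partial normalization at the other $\delta-1$ assigned nodes. The two components of $C'$ meet at a further node. So any principal parts at $y$ are realized by a section of $\omega_{C'}$, that is, $H^0(\omega_{C'})$ surjects onto $\omega_{C'}/\mathfrak m_y^2\omega_{C'}$. Therefore the variety of curves with $\delta$ chosen singular points is smooth of dimension $g$ at our point, and its whole germ maps to $V$. This germ also contains the curves on which the original node is smoothed and one of the two points of $D\cap B$ is assigned instead.

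This operation lowers both $\kappa$ and the number of nodes of $D$, or of $B$, by one. Apply it first to the nodes of $D$, and then to those of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on $n$, the range being empty for $n=1$. In Lemma \ref{lem:exch} we have
\[
g(B)=\min\{g-p-1,\ p_{n-1}\},
\]
so $g(B)$ and $\kappa$ depend only on $g$. Moreover $g-p-1\ge(n-1)p+K(n-1)^2\sqrt h$. So the curves $B$ form an irreducible family, either by induction or because they are smooth. By uniform position, the monodromy on $D\cap B$ is the full symmetric group. Hence the curves $D+B$, with their assigned nodes, form one irreducible family, which does not depend on $V$. So $V$ is unique.

Finally, take $n$ general curves of $|H|$. Leave unassigned $g-np+n-1\ge n$ of their intersection points, including a cycle through all $n$ curves, and assign the others. The unassigned nodes are nonseparating in the partial normalization, so a general deformation preserving the assigned nodes smooths all of them. This proves nonemptiness and (ii).
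\end{proof}

\end{document}
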